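\documentclass[amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsfonts}
\newcommand{\C}{{\mathbb C}}
\newcommand{\str}{\mathfrak{str}}
\newtheorem{thm}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{\textsc{Remark}}
\newtheorem{Example}{\textsc{Example}}
\newenvironment{pf}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{On the Classification of the JP-Systems: Schlesinger Transformations, Jordan Algebras and the Second and Fourth Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all systems $U''=f(U,V)+a(x)U$, $V''=g(x,U,V)$, with any number of fields, arbitrary entire nonlinearities and a nonconstant potential $a$, that admit a Schlesinger transformation to a system of the same kind. The only assumption on the transformation is that one of the new unknowns is a homogeneous function of $U$ of degree other than one. We prove that this function is the inversion in a unital Jordan algebra, that the nonlinearities are cubic and that $a$ is at most quadratic. The resulting family contains the Jordan generalizations of $P_2$ and $P_4$ for every unital Jordan algebra, with an arbitrary constant from its structure algebra. This classifies the JP-systems of A.~V.~Yurov and V.~A.~Yurov and yields a converse to the Svinolupov--Yamilov theorem for the Nonlinear Schr\"odinger equation (NLS). For constant $a$ the statement is false.
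\end{abstract}
\maketitle

\section{Introduction}
\allowdisplaybreaks

The six Painlev\'e equations were found at the turn of the twentieth century, when Painlev\'e and Gambier listed the second order O.D.E.s without movable critical points. Some seventy years later they reappeared as similarity reductions of soliton equations \cite{ARS}, from which they inherit Lax pairs and B\"acklund transformations. Since soliton equations have many multiple-field versions, one would like to know which multiple-field Painlev\'e equations exist.

Our starting point is the split form of the second Painlev\'e equation $P_2$,
\begin{equation}\label{split}
u''=2u^2v+xu,\qquad v''=2uv^2+xv .
\end{equation}
It is invariant under the Schlesinger transformation $(u,v)\to(u'^2/u-u^2v-xu,\ 1/u)$. A.~V.~Yurov and V.~A.~Yurov \cite{YY} showed that this symmetry gives the B\"acklund transformations of $P_2$, and took the existence of such a symmetry as their definition of integrability. They proposed to attach a generalization of \eqref{split}, a {\em JP-system}, to each unital Jordan algebra, and worked out the matrix algebra and the vector algebra $V_N$. They named the classification of JP-systems as the final aim of the theory and left the Jordan version of $P_4$ for later work.

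The multiple-field NLS equations behind these examples go back to Fordy and Kulish \cite{FK} and to Svinolupov \cite{Sv}, who related their higher symmetries to Jordan pairs. Svinolupov and Yamilov \cite{SY} constructed Schlesinger transformations for those that come from unital Jordan algebras, the JS-systems. Matrix versions of $P_2$ and $P_4$ were studied in \cite{BS,RR,AS1,BoS}; the last two papers classify them by the Painlev\'e test within fixed polynomial families. Recently Adler and Sokolov \cite{AS2} obtained vector systems of types $P_2$ and $P_4$ with matrix constants, together with their Lax pairs. In the works on Schlesinger transformations, the algebra is given and the transformation is constructed from it. We know of no earlier result in the opposite direction.

Here we prove such a result, for arbitrary entire right-hand sides in any dimension. We assume no Hamiltonian structure, phase invariance, irreducibility or nondegeneracy. A single Schlesinger transformation turns out to determine the algebra, the nonlinearities and the dependence on $x$.

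The paper is organized as follows. Section \ref{S:def} contains the definitions and the theorem. In Section \ref{S:order} we reduce the problem to a comparison of two fourth order equations and find the degree of the transformation. Section \ref{S:jordan} recovers the Jordan algebra, and Section \ref{S:lower} finds the remaining terms and completes the proof. Section \ref{S:ex} treats the matrix, vector and $P_4$ cases and gives an autonomous counterexample. In Section \ref{S:nls} we return to NLS, and Section \ref{S:concl} sums up.

\section{Schlesinger Transformations and JP-Systems}\label{S:def}

Consider two systems for functions with values in $\C^n$:
\begin{align}
U''&=f(U,V)+a(x)U, & V''&=g(x,U,V),\label{sys1}\\
Y''&=\tilde f(Y,Z)+\tilde a(x)Y, & Z''&=\tilde g(x,Y,Z).\label{sys2}
\end{align}
The right-hand sides are entire in the unknowns and holomorphic in $x$ in a disc. The potentials $a,\tilde a$ are scalar.

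A {\em Schlesinger transformation} (ST) is a biholomorphic map
$$(x,U,V,U',V')\to(x,Y,Z,Y',Z')$$
between open sets that takes solutions of \eqref{sys1} to solutions of \eqref{sys2} and satisfies
$$Y=j(U),\qquad j \text{ is homogeneous of some degree } \nu\ne1 .$$
Homogeneity means the Euler identity $dj(U)\,U=\nu j(U)$. The degree $1$ has to be excluded, because every system admits the identity map. The Jacobian $dj$ is invertible, so $\nu\neq0$, and the inverse of an ST is an ST of degree $1/\nu$. An ST is an {\em autotransformation} if the pair $(Z,Y)$, in this order, again solves \eqref{sys1}.

The form of \eqref{sys1}, \eqref{sys2} and the existence of an ST are preserved by the changes
\begin{equation}\label{changes}
V\to M_1V+C_1U+c_1,\qquad Y\to M_0Y,\qquad Z\to M_2Z+C_2Y+c_2,
\end{equation}
with constant coefficients and invertible $M_i$.

Let $J=(\C^n,\circ)$ be a unital Jordan algebra. Put $P(U)V=2U\circ(U\circ V)-(U\circ U)\circ V$, and let $\{\xi,V,\eta\}$ be the polarization of $P$, so that $\{U,V,U\}=P(U)V$. We use the following standard facts \cite{Jac,Koe}.
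\begin{enumerate}
\item[(J1)] An element $U$ is invertible exactly when $P(U)$ is. The differential of $U\mapsto U^{-1}$ is $-P(U)^{-1}=-P(U^{-1})$. Also $P(U)U^{-1}=U$ and $P(P(U)V)=P(U)P(V)P(U)$.
\item[(J2)] The structure algebra $\str(J)$ consists of the operators $S=y\circ{}+D$, where $y\in J$ and $D$ is a derivation. Put $S^\#=y\circ{}-D$. The identity $SU=P(U)S'U^{-1}$ holds for all invertible $U$ if and only if $S\in\str(J)$ and $S'=S^\#$.
\item[(J3)] For invertible $U$, the product $\{\xi,U^{-1},\eta\}=\frac12\big(\partial_\xi P(U)\big)P(U)^{-1}\eta$ defines a Jordan algebra with unit $U$, called an isotope of $J$. Its multiplication operators lie in $\str(J)$. Over $\C$ it is isomorphic to $J$.
\end{enumerate}
Here $\partial_\xi$ is the derivative with respect to $U$ in the direction $\xi$. The operators that commute with all multiplications of $J$ are the multiplications by central elements, and we identify a central element with its operator.

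For $S\in\str(J)$ and a central $\kappa$, denote by ${\rm JP}(a,S,\kappa)$ the system
\begin{equation}\label{JP}
U''=2P(U)V+\big(a(x)+S-\kappa\big)U,\qquad
V''=2P(V)U+\big(a(x)+S^\#+\kappa\big)V .
\end{equation}

\begin{thm}\label{main}
Let $a$ and $\tilde a$ be nonconstant. The systems \eqref{sys1} and \eqref{sys2} are related by an ST if and only if there are a unital Jordan algebra $J=(\C^n,\circ)$, an operator $S\in\str(J)$ and a central element $\kappa$ such that
\begin{equation}\label{cond}
a''=2\kappa^2-[S,\kappa]
\end{equation}
and, after a change \eqref{changes}, the system for $(U,V)$ is ${\rm JP}(a,S,\kappa)$ and the system for $(Z,Y)$ is ${\rm JP}(a,S-4\kappa,\kappa)$. The transformation is then
\begin{equation}\label{ST}
Y=U^{-1},\qquad Z=P(U')U^{-1}-P(U)V-(a+S-2\kappa)U .
\end{equation}
\end{thm}

In \eqref{cond} the left-hand side is a multiple of the identity operator. The condition does not change under $S\to S-4\kappa$, so one ST always extends to an infinite chain of birational ones. For systems of the shape considered in \cite{YY} the answer has no parameters.

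\begin{Corollary}\label{cor1}
Let $f,g$ be entire and vanish at the origin together with their first derivatives. The system $U''=f(U,V)+xU$, $V''=g(U,V)+xV$ has a Schlesinger autotransformation if and only if a change $V\to MV+CU$ turns it into
$$U''=2P(U)V+xU,\qquad V''=2P(V)U+xV$$
for a unital Jordan algebra. Up to such changes and linear changes of $U$, these systems are in one-to-one correspondence with the isomorphism classes of $n$-dimensional unital Jordan algebras.
\end{Corollary}
\begin{pf}
Apply Theorem \ref{main} with $a=\tilde a=x$. The terms proportional to $x$ in the second equation give $c_1=0$. The linear terms give $S-\kappa=S^\#+\kappa=0$, so $S=\kappa=0$. An equivalence of two such systems identifies their maps $U\mapsto P(U)$ up to a constant right factor. By (J3) it identifies one algebra with an isotope of the other, so the algebras are isomorphic. The converse statements are immediate.
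\end{pf}

\section{Reduction to a Fourth Order Equation}\label{S:order}

Suppose that an ST is given and that $a,\tilde a$ are nonconstant. We may shrink its domain, since an identity between entire maps that holds on an open set holds everywhere. Put
$$w=U',\qquad T=dj,\qquad \Gamma_\xi=T^{-1}\partial_\xi T .$$
Then $\Gamma_\xi\eta=\Gamma_\eta\xi$, and the Euler identity gives $\Gamma_U=\nu-1$. Hence $\Gamma_w$ is invertible for generic $w$.

\begin{Proposition}\label{P1}
One has $f=F(U)V+f_0(U)$ and $\tilde f=\tilde F(Y)Z+\tilde f_0(Y)$, where $F,\tilde F$ are generically invertible. The maps $g,\tilde g$ have degree at most two in $V$ and $Z$, respectively. Moreover, with $\hat F=T^{-1}\tilde F(j(U))$ and $N_\xi=F\partial_\xi(F^{-1})$,
\begin{equation}\label{hatN}
\hat F\partial_\xi(\hat F^{-1})=N_\xi-\Gamma_\xi .
\end{equation}
\end{Proposition}
\begin{pf}
Differentiating $Y=j(U)$ twice, we get
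\begin{equation}\label{Ypp}
\tilde f(Y,Z)+\tilde aY=T\big(f+aU+\Gamma_ww\big).
\end{equation}
The $w$-derivative of this is $\tilde f_ZZ_w=2T\Gamma_w$. So $\tilde f_Z$ is generically invertible, and by symmetry so is $f_V$. Restrict to an open set where $\tilde f_Z$, $f_V$ and $\Gamma_w$ are invertible. There \eqref{Ypp} shows that $Z=\varphi(x,U,V,w)$ does not depend on $V'$. With $H=f_V^{-1}$ and $\Lambda=\varphi_V$ it also gives
\begin{equation}\label{phiw}
\Lambda=\tilde f_Z^{-1}Tf_V,\qquad \varphi_w=2\Lambda H\Gamma_w .
\end{equation}

Let ${\cal D}$ be the vector field $\partial_x+w\,\partial/\partial U+(f+aU)\,\partial/\partial w$. Then
$$Z''=\varphi_{VV}(V',V')+\big(2{\cal D}\Lambda+\varphi_wf_V\big)V'+{\cal D}^2\varphi+\Lambda g .$$
This must equal $\tilde g(x,Y,\varphi)$, which is free of $V'$. Therefore $\Lambda$ does not depend on $V$, and
\begin{equation}\label{two}
\Lambda^{-1}{\cal D}\Lambda+H\Gamma_wH^{-1}=0,\qquad {\cal D}^2\varphi+\Lambda g=\tilde g(x,Y,\varphi).
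\end{equation}

For a constant vector $\eta$, let $K_\eta$ be the Jacobian of $H\eta$ with respect to $V$. Differentiate the second relation \eqref{phiw} in $V$. We find that the $w$-derivative of $\Lambda$ in the direction $\xi$ is $2\Lambda K_{\Gamma_w\xi}$. Hence $K_\eta$ does not depend on $V$, and the first relation \eqref{two} becomes
$$\Lambda^{-1}(\Lambda_x+\Lambda_Uw)+2K_{\Gamma_w(f+aU)}+H\Gamma_wH^{-1}=0 .$$
The fields $H\eta$ on the $V$-space commute, because they are the coordinate fields of the coordinates $f$. So along $H\eta$ the derivative of $f$ is $\eta$ and that of $H$ is $K_\eta H$. Differentiating the last display along $H\eta$ gives
$$2K_{\Gamma_w\eta}+[K_\eta,H\Gamma_wH^{-1}]=0 .$$
This is linear in $w$, so it holds for $w=U$, where it reads $2(\nu-1)K_\eta=0$. Thus $f$ is affine in $V$, and by symmetry $\tilde f$ is affine in $Z$. Now $\Lambda=\hat F^{-1}F$, and the first relation \eqref{two} is \eqref{hatN}.

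Finally, give $w$ the weight $1$ and $V$ the weight $2$. By \eqref{Ypp}, $\varphi$ is a polynomial in $w,V$ of weight at most $2$, so ${\cal D}^2\varphi$ has weight at most $4$. The $w$-derivative of the second relation \eqref{two} then shows that $\tilde g_Z\varphi_w$ is affine in $V$. Since $\varphi_w$ and $\Lambda$ are invertible and independent of $V$, the map $\tilde g$ has degree at most two in $Z$. The same holds for $g$ by symmetry.
\end{pf}

We can now eliminate $V$ and $Z$. The vectors $r=FV$ and $\hat r=\hat FZ$ are
$$r=U''-aU-f_0,\qquad \hat r=U''+\Gamma_ww-\frac{\tilde a}{\nu}U-T^{-1}\tilde f_0 ,$$
and the two systems turn into
\begin{align}
\Big(\frac{d}{dx}+N_w\Big)^2r&=G(r,r)+(\text{terms affine in }r),\label{E1}\\
\Big(\frac{d}{dx}+N_w-\Gamma_w\Big)^2\hat r&=\tilde G(\hat r,\hat r)+(\text{terms affine in }\hat r).\label{E2}
\end{align}
The symmetric bilinear maps $G,\tilde G$ and the other coefficients depend on $x$ and $U$. Each equation expresses $U''''$ as a polynomial in $U',U'',U'''$, and the ST makes these polynomials agree on an open set. So they coincide. We give $U^{(i)}$ the weight $i$ and compare terms of equal weight.

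\begin{Proposition}\label{P2}
One has $\nu=-1$ and $a'=\tilde a'$. The tensor $\Omega=N-\Gamma$ satisfies $\Omega_\xi\eta=\Omega_\eta\xi$ and $\Omega_U=0$.
\end{Proposition}
\begin{pf}
Terms of odd weight arise only when a potential is differentiated once. Put $\psi w=w+N_wU$. Then the terms of weight $1$ give
$$\nu a'\psi=\tilde a'(\psi+1-\nu).$$
Since $(1-\nu)\tilde a'\not\equiv0$ and $\psi$ does not depend on $x$, the operator $\psi$ is a constant scalar. Write it as $m-1$ and put $\tilde m=m/\nu$. Then
\begin{equation}\label{mm}
N_\xi U=(m-2)\xi,\qquad a'(m-1)=\tilde a'(\tilde m-1).
\end{equation}

The connections $\partial+N$, $\partial+\Gamma$ and, by \eqref{hatN}, $\partial+N-\Gamma$ are flat. Hence
$$2[\Gamma_\xi,\Gamma_\eta]=[N_\xi,\Gamma_\eta]+[\Gamma_\xi,N_\eta].$$
Applied to the vector $U$, this gives $(\nu-1)(N_\xi\eta-N_\eta\xi)=0$. So $N$ is symmetric and $N_U=m-2$. This means that $F$ is homogeneous of degree $2-m$. By \eqref{hatN}, $\tilde F$ is homogeneous of degree $2-\tilde m$. Both are entire and nonzero, so $m$ and $\tilde m$ are integers not exceeding $2$.

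Next evaluate the terms of weight $4$ on radial curves, $U'=\omega(x)U$, and apply a linear functional $\ell$ that equals $1$ on $U$ at the point considered. Equations \eqref{E1} and \eqref{E2} give, with $\epsilon=1$ and $\epsilon=\nu$ respectively,
$$\Big(\frac{d}{dx}+(m-\epsilon)\omega\Big)^2(\omega'+\epsilon\omega^2)-b_\epsilon(\omega'+\epsilon\omega^2)^2 ,$$
where $b_1=\ell(G(U,U))$ and $b_\nu=\ell(\tilde G(U,U))$. With $c=m+\epsilon-b_\epsilon$ this expands to
$$\omega'''+2m\omega\omega''+c\,\omega'^2+(m^2+m\epsilon-6\epsilon^2+2\epsilon c)\omega^2\omega'+(\epsilon m^2-3m\epsilon^2+\epsilon^2c)\omega^4 .$$
The two expressions must be equal. So they have the same $c$, and
$$m+2c=6(1+\nu),\qquad m^2=(3m-c)(1+\nu).$$
Eliminating $c$, we get $\big(m-2(1+\nu)\big)\big(2m-3(1+\nu)\big)=0$.

If $m\ne0$, this says that $1/m+1/\tilde m$ equals $1/2$ or $2/3$. For nonzero integers not exceeding $2$, one of $m,\tilde m$ must then be $1$. By \eqref{mm} so is the other, which is a contradiction. Hence $m=\tilde m=0$ and $\nu=-1$. Finally $a'=\tilde a'$ by \eqref{mm}, and $\Omega_U=-2+2=0$.
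\end{pf}

\section{The Jordan Algebra Recovered}\label{S:jordan}

On the tangent space at each point $U$ define a commutative product
$$\xi\eta=L_\xi\eta=-\tfrac12\Gamma_\xi\eta .$$
Its unit is $e=U$. From now on, juxtaposition and powers of tangent vectors refer to this product. The connection $\nabla=\partial-L$ has no torsion, and $\nabla e=0$. Let $\Delta(\xi,\eta,\zeta)=(\nabla_\xi L)_\eta\zeta$ be the covariant derivative of the product.

The connections $\nabla+L=\partial$ and $\nabla-L=\partial+\Gamma$ are flat. Subtracting and adding their curvatures, we see that $\Delta$ is totally symmetric and that the curvature of $\nabla$ is
\begin{equation}\label{curv}
R(\xi,\eta)=-[L_\xi,L_\eta].
\end{equation}
Also $\Delta(e,\cdot\,,\cdot)=0$, because the unit is parallel. Along a curve we write $\nabla$ and $L$ for $\nabla_w$ and $L_w$, and put $w_i=\nabla^iw$. Then $U''=w_1+w^2$ and $U''+\Gamma_ww=w_1-w^2$.

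\begin{Proposition}\label{P3}
One has $\Omega=0$, $\Delta=0$ and $G(\xi,\eta)=-\tilde G(\xi,\eta)=\xi\eta$. At every point the product is a Jordan product.
\end{Proposition}
\begin{pf}
Put $\hat\nabla=\nabla+\Omega_w$. The operators in \eqref{E1} and \eqref{E2} are $\hat\nabla-L$ and $\hat\nabla+L$. Subtracting the terms of weight $4$, we obtain
\begin{equation}\label{w4}
2(\hat\nabla^2+L^2)w^2-2(\hat\nabla L+L\hat\nabla)w_1=G(w_1+w^2,w_1+w^2)-\tilde G(w_1-w^2,w_1-w^2).
\end{equation}
Up to terms quartic in $w$,
\begin{align*}
\hat\nabla^2w^2&=2ww_2+2w_1^2+5\Delta(w,w,w_1)+4\Omega_w(ww_1)+\Omega_{w_1}w^2,\\
(\hat\nabla L+L\hat\nabla)w_1&=2ww_2+w_1^2+\Delta(w,w,w_1)+\Omega_w(ww_1)+w\,\Omega_ww_1 .
\end{align*}
The terms of \eqref{w4} quadratic in $w_1$ give $(G-\tilde G)(\xi,\eta)=2\xi\eta$. With $\Sigma=G+\tilde G$, the terms linear in $w_1$ give
$$\Sigma(\eta,\xi^2)=4\Delta(\xi,\xi,\eta)+3\Omega_\xi(\xi\eta)-\xi\,\Omega_\xi\eta+\Omega_\eta\xi^2 .$$
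Setting $\xi=e$ yields $\Sigma(\eta,e)=0$. Setting $\eta=e$ then yields $\Omega_\xi\xi=0$, and so $\Omega=0$ by symmetry. In what remains, the shift $\xi\to\xi+e$ leaves the right-hand side unchanged and adds $2\Sigma(\eta,\xi)$ to the left. Hence $\Sigma=0$, and then $\Delta=0$.

The quartic terms of \eqref{w4} now read $\xi\,\xi^3=\xi^2\xi^2$. The linearization of this identity is
$$L_{\xi^3}+L_\xi L_{\xi^2}+2L_\xi^3=4L_{\xi^2}L_\xi .$$
The product is parallel, so the curvature operators \eqref{curv} are its derivations. Applying $[L_\xi,L_\eta]$ to $\xi^2$ gives
$$L_{\xi^3}=3L_\xi L_{\xi^2}-2L_\xi^3 .$$
Together these give $[L_\xi,L_{\xi^2}]=0$, which is the Jordan identity.
\end{pf}

\begin{Remark}
The equation $\Delta=0$, its compatibility condition and its solution by means of Jordan inverses belong to the theory of deformations of algebras of Sokolov and Svinolupov \cite{SS1,SS2}; see also \cite{Sok}. That an inversion map determines a Jordan algebra is a classical idea \cite{Koe}. The new point is that a single ST forces $\Delta=0$.
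\end{Remark}

Fix a point $U_0$ and let $J$ be the algebra at that point; its unit is $U_0$. By (J1) and (J3), the product field built from the map $U\mapsto U^{-1}$ of $J$ is the field of isotopes $\{\xi,U^{-1},\eta\}$.

This field also satisfies $\Delta=0$. Indeed, by (J2) inversion conjugates the flow of each linear field $U\mapsto SU$, $S\in\str(J)$, to a linear flow. So these fields preserve the product. At a given point take $S=L_\xi$. The linear field then has value $\xi$ and Jacobian $L_\xi$ there, so its Lie derivative at that point is $\nabla_\xi$.

The equation $\Delta=0$ expresses the first derivatives of the structure constants through the structure constants themselves. Our two product fields agree at $U_0$, so they coincide. Consequently $T$ is a constant matrix times $P(U)^{-1}$. By homogeneity, a linear change of $Y$ gives
$$j(U)=U^{-1},\qquad \nabla_\xi-L_\xi=P(U)\,\partial_\xi\,P(U)^{-1}.$$

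Since $\Omega=0$, the matrices $TF$ and $\hat F$ are constant. After linear changes of $V$ and $Z$ we have $F=2P(U)$ and $\tilde F=2P(Y)$. By (J1), the formulas for $G$ and $\tilde G$ then say that the quadratic parts of $g$ and $\tilde g$ are $2P(V)U$ and $2P(Z)Y$. The systems have become
\begin{equation}\label{almost}
\begin{aligned}
U''&=2P(U)V+f_0(U)+aU,& V''&=2P(V)U+g_1(x,U)V+g_0(x,U),\\
Y''&=2P(Y)Z+\tilde f_0(Y)+\tilde aY,& Z''&=2P(Z)Y+\tilde g_1(x,Y)Z+\tilde g_0(x,Y).
\end{aligned}
\end{equation}

\section{The Lower Order Terms}\label{S:lower}

Take any pair of systems \eqref{almost} with $a'=\tilde a'$, and ask when $Y=U^{-1}$ defines an ST between them. Write $P=P(U)$ and put
\begin{align*}
\alpha&=aU+f_0(U),&\beta&=Pg_1P^{-1},&\gamma&=2Pg_0,\\
\tilde\alpha&=\tilde aU+P\tilde f_0(U^{-1}),&\tilde\beta&=\tilde g_1(x,U^{-1}),&\tilde\gamma&=2\tilde g_0(x,U^{-1}).
\end{align*}
For invertible $U$, the systems are equivalent to the fourth order equations
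\begin{equation}\label{EE}
\begin{aligned}
{\cal E}&\equiv(\nabla-L)^2r-r^2-\beta r-\gamma=0,& r&=2PV=w_1+w^2-\alpha,\\
\tilde{\cal E}&\equiv(\nabla+L)^2\tilde r-\tilde r^2-\tilde\beta\tilde r-\tilde\gamma=0,& \tilde r&=2Z=-w_1+w^2-\tilde\alpha .
\end{aligned}
\end{equation}
Thus the ST exists if and only if ${\cal E}+\tilde{\cal E}=0$ identically.

Using $\Delta=0$ and $w\,w^3=w^2w^2$, we find that the weight $4$ part of ${\cal E}$ is
$$w_3-3w(ww_1)-3w^2w_1 .$$
That of $\tilde{\cal E}$ is obtained by $w\to-w$, so the two cancel. The weight $1$ parts, $2a'w$ and $-2\tilde a'w$, cancel too. For the rest we use
$$(\nabla\mp L)^2\alpha=\nabla_{w_1}\alpha\mp w_1\alpha+\nabla^2_{w,w}\alpha\mp2w\nabla_w\alpha+w(w\alpha)\mp2a'w+a''e$$
and the same formula for $\tilde\alpha$. Put $\sigma=\alpha+\tilde\alpha$ and $\delta=\alpha-\tilde\alpha$, and let $\nabla\sigma$ denote the operator $\xi\mapsto\nabla_\xi\sigma$. The terms with $w_1$, those quadratic in $w$ and the free terms give three conditions, which are necessary and sufficient:
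\begin{align}
\beta-\tilde\beta&=3L_\delta-\nabla\sigma,\label{A}\\
(\beta+\tilde\beta)w^2&=-\nabla^2_{w,w}\sigma+2w\nabla_w\delta-w(w\sigma)+2\sigma w^2,\label{B}\\
\gamma+\tilde\gamma&=\beta\alpha+\tilde\beta\tilde\alpha-\alpha^2-\tilde\alpha^2-2a''e .\label{C}
\end{align}

\begin{Proposition}\label{P4}
If \eqref{A}--\eqref{C} hold, then after a change \eqref{changes} the maps $f_0,\tilde f_0$ are linear, $g_1,\tilde g_1$ depend only on $x$, and $g_0=\tilde g_0=0$.
\end{Proposition}
\begin{pf}
The conditions extend to the connected set of all invertible $U$, so we may split them into homogeneous components. Say that a tensor field has {\em order} $k$ if $\nabla_e$ multiplies it by $k$. This means degree $k+1$ for a vector field and degree $k$ for an operator field. The product and $\nabla$ respect the order. Since the coefficients in \eqref{almost} are entire, only the following orders occur:
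$$\alpha:\ k\ge-1,\quad\tilde\alpha:\ k\le1,\quad\beta:\ k\ge0,\quad\tilde\beta:\ k\le0,\quad\gamma:\ k\ge1,\quad\tilde\gamma:\ k\le-1 .$$
In positive orders $\tilde\beta$ is absent. Eliminating $\beta$ from \eqref{A} and \eqref{B}, we get for these components
\begin{equation}\label{pos}
\nabla^2_{w,w}\sigma-\nabla_{w^2}\sigma-2w\nabla_w\delta+w(w\sigma)-2\sigma w^2+3\delta w^2=0 .
\end{equation}
In order $1$, setting $w=e$ gives $\delta=\sigma$. So $\tilde\alpha$ has no component of order $1$, that is, $\tilde f_0(0)=0$.

In positive orders $\sigma$ and $\delta$ therefore both equal $\alpha_+$, the part of $f_0$ of degree at least two. Equation \eqref{pos} now states that $(\nabla-L)^2\alpha_+=0$ whenever $w_1=-w^2$, that is, along straight lines. Hence $P^{-1}\alpha_+$ is an affine function of $U$. Write $\alpha_+=2P(U)(CU+c)$; the change $V\to V+CU+c$ removes this term. By symmetry $f_0(0)=0$, and a change of $Z$ removes the nonlinear part of $\tilde f_0$.

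Now $\alpha$ and $\tilde\alpha$ have order $0$. By \eqref{A} so have $\beta$ and $\tilde\beta$, and then \eqref{C} gives $\gamma=\tilde\gamma=0$.
\end{pf}

We are left with linear terms $AU$, $BV$, $\tilde AY$, $\tilde BZ$. The operators depend on $x$, and $A'=\tilde A'=a'$. With $\hat A=P\tilde AP^{-1}$ we have
$$\alpha=AU,\qquad \tilde\alpha=\hat AU,\qquad \beta=PBP^{-1},\qquad\tilde\beta=\tilde B .$$
From $\nabla+L=\partial$ and $\nabla-L=P\partial P^{-1}$ we get $\nabla\alpha=A-L_\alpha$ and $\nabla\tilde\alpha=L_{\tilde\alpha}-\hat A$. Hence
\begin{equation}\label{nab}
\nabla\sigma=A-\hat A-L_\delta,\qquad\nabla\delta=A+\hat A-L_\sigma .
\end{equation}

Linearize \eqref{B} at $w=e$. Since $\sigma$ and $\delta$ have order $0$, the result is $\beta+\tilde B=\nabla\delta+L_\sigma=A+\hat A$. In other words,
$$\tilde B-A=P(U)(\tilde A-B)P(U)^{-1}\quad\text{for all invertible }U .$$
Taking $U$ to be the unit shows that $\tilde B-A=\tilde A-B$. This operator commutes with every $P(U)$ and hence with all multiplications of $J$. It is therefore a central element, which we call $-4\kappa$.

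By \eqref{nab}, condition \eqref{A} now reads $8\kappa=4L_\delta$, which is equivalent to $\delta=2\kappa U$. Since $\delta$ does not depend on $x$, the element $\kappa$ is constant. Put $s=A-\kappa$. The relation $\delta=2\kappa U$ says that $sU=P(U)(\tilde A+\kappa)U^{-1}$. By (J2), $s\in\str(J)$ and
\begin{equation}\label{ABAB}
A=s+\kappa,\qquad B=s^\#+3\kappa,\qquad \tilde A=s^\#-\kappa,\qquad\tilde B=s-3\kappa .
\end{equation}

Conversely, assume \eqref{ABAB} with $s\in\str(J)$, $s'=a'$ and a constant central $\kappa$. Then $\delta=2\kappa U$, and \eqref{A} holds by the computation just made. We also have $\sigma=2sU$, $\nabla\delta=0$ and, by \eqref{nab}, $\beta+\tilde B=L_\sigma$. Condition \eqref{B} becomes
$$\nabla^2_{w,w}\sigma=\sigma w^2-w(w\sigma)=R(w,\sigma)w .$$
This is the Jacobi equation. It holds because the linear field $\sigma$ preserves $\partial$ and the product, and hence preserves $\nabla$.

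It remains to examine \eqref{C}. With $y=sU$ we have $\alpha=y+\kappa U$, $\tilde\alpha=y-\kappa U$ and $\beta=2L_y-s+3\kappa$. So
$$\beta\alpha+\tilde B\tilde\alpha=2y^2-2[s,\kappa]U+6\kappa^2U,\qquad\alpha^2+\tilde\alpha^2=2y^2+2\kappa^2U .$$
Thus \eqref{C} is equivalent to $a''=2\kappa^2-[s,\kappa]$.

Write $s=a(x)+S-2\kappa$, where $S\in\str(J)$ is constant. The last condition is then \eqref{cond}, and \eqref{ABAB} gives the systems ${\rm JP}(a,S,\kappa)$ and ${\rm JP}(a,S-4\kappa,\kappa)$. Adding the expressions for $r$ and $\tilde r$ in \eqref{EE} gives $2Z=2w^2-2PV-\sigma$, which is \eqref{ST}. This proves both directions of Theorem \ref{main}. \hfill$\square$

\section{Matrices, Vectors and Painlev\'e IV}\label{S:ex}

Suppose that the centre of $J$ is $\C$, as it is for every simple algebra. Then $\kappa$ is a number and $a''=2\kappa^2$. After rescaling the variables, shifting $x$ and absorbing a constant into $S$, exactly two systems remain:
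\begin{align}
U''&=2P(U)V+(x+S)U,& V''&=2P(V)U+(x+S^\#)V,\label{JP2}\\
U''&=2P(U)V+(x^2+S+1)U,& V''&=2P(V)U+(x^2+S^\#-1)V.\label{JP4}
\end{align}
For \eqref{JP2}, formula \eqref{ST} is an autotransformation. For \eqref{JP4} it shifts $S$ by $4$.

For $J=\C$, system \eqref{JP2} is \eqref{split} with $x$ shifted. In the case of \eqref{JP4}, the function $y=u'/u-x$ satisfies
$$y'''=6y^2y'+12xyy'+4y^2+(4x^2-2S-4)y'+4xy .$$
One integration gives $P_4$,
$$y''=\frac{y'^2}{2y}+\frac32y^3+4xy^2+2\Big(x^2-1-\frac S2\Big)y+\frac{\rm const}{y}.$$
So \eqref{JP4} is a Jordan $P_4$ of the kind sought in \cite{YY}.

\begin{Example}
For $N\times N$ matrices, $P(U)V=UVU$, $SU=b_1U+Ub_2$ and $S^\#V=Vb_1+b_2V$. With $b_1=b_2=0$, \eqref{JP2} and \eqref{ST} are the matrix formulas of \cite{YY}. The case of one matrix constant appears in \cite{RR,AS1}.

For $V_N$ one has $\str(J)=\C\oplus\mathfrak{so}_N$. Up to changes of variables, \eqref{JP2} and \eqref{JP4} are the two nonautonomous reductions of the Kulish--Sklyanin system found in \cite{AS2}. The vector system of \cite{YY} is \eqref{JP2} with $S=0$.

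For the exceptional algebra of dimension $27$, both systems have $54$ unknown functions, and $S$ ranges over the $79$-dimensional algebra $\C\oplus\mathfrak e_6$.
\end{Example}

\begin{Example}
The commutator in \eqref{cond} cannot be dropped. For $J=\C[\varepsilon]/(\varepsilon^3)$, $\kappa=\varepsilon$ and $S=2\varepsilon^2\partial_\varepsilon$ we have $[S,\kappa]=2\kappa^2\neq0$. So \eqref{cond} holds with $a=x$, although $\kappa\ne0$.
\end{Example}

The dependence on $x$ entered the proof through the terms of weight $1$ in Proposition \ref{P2}. It is indispensable.

\begin{Proposition}\label{P5}
For $k\ne0,\pm1$, the autonomous system for $U=(u,u_1)$ and $V=(v,v_1)$,
\begin{align*}
u''&=2u^2v,& u_1''&=(4-2k)uv\,u_1+2(1-k)u^2v_1,\\
v''&=2uv^2,& v_1''&=(4+2k)uv\,v_1+2(1+k)v^2u_1,
\end{align*}
has a Schlesinger autotransformation with $j(U)=(1/u,-u_1/u^2)$. No change \eqref{changes} brings it to the form \eqref{JP}.
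\end{Proposition}
\begin{pf}
Put $q=u'/u$, $z=u_1/u$, $Q=2uv$ and $\rho=2(1-k)uv_1$. The equations for $u$ and $u_1$ give $Q=q'+q^2$ and $\rho=z''+2qz'-(1-k)Qz$. The other two become
$$\Big(\frac d{dx}-q\Big)^2Q=Q^2,\qquad \Big(\frac d{dx}-q\Big)^2\rho=(2+k)Q\rho+(1-k^2)Q^2z .$$
With $\zeta=z'$ these expand to
$$q'''=6q^2q',\qquad\zeta'''=6(q^2\zeta)'-2k(q''-2q^3)\zeta .$$
The map $j$ sends $(q,\zeta)$ to $(-q,-\zeta)$, which replaces $k$ by $-k$. Exchanging $U$ and $V$ in the system does the same. Hence $j(U)$ solves the fourth order system satisfied by $V$, and this is the required autotransformation.

For a system \eqref{JP}, the matrix $f_V^{-1}$ is a Jacobian matrix by (J1), and the changes \eqref{changes} preserve this property. In our case the second row of $f_V^{-1}$ is a constant multiple of $\big((k-2)u_1/u^3,\ 1/u^2\big)$. This is a gradient only for $k=0$.
\end{pf}

\section{Back to the NLS Equation}\label{S:nls}

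Consider an evolution system
\begin{equation}\label{nls}
U_t=U_{xx}-f(U,V),\qquad-V_t=V_{xx}-g(U,V),
\end{equation}
where $f,g$ are entire, and suppose that it is invariant under $(U,V)\to(cU,V/c)$, $c\in\C^*$. By an explicit autotransformation we mean a map
$$(U,V)\to(Z,Y),\qquad Y=j(U),\qquad Z=\Phi(U,V,U_x,U_{xx}),$$
that takes solutions to solutions and commutes with these scalings. We require $j$ and $\Phi$ to be holomorphic for $U$ in an open cone, and $\Phi$ to be entire in its other arguments. The inverse must have the same form with the roles of the two unknowns exchanged. The transformations of the JS-systems in \cite{SY} are of this kind. Theorem \ref{main} gives the converse.

\begin{Corollary}
If \eqref{nls} has an explicit autotransformation, then after a linear change of $V$ it is the JS-system of a unital Jordan algebra up to linear terms:
$$f=2P(U)V+AU,\qquad g=2P(V)U+BV,$$
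with constant operators $A,B$.
\end{Corollary}
\begin{pf}
Put $\xi=x+t^2$, $\theta=tx+\frac23t^3$, $U=e^\theta u(\xi)$ and $V=e^{-\theta}v(\xi)$. Then \eqref{nls} reduces to
$$u''=f(u,v)+\xi u,\qquad v''=g(u,v)+\xi v .$$
The map $j$ has degree $-1$. So the transformed solution is $Y=e^{-\theta}j(u)$, $Z=e^\theta z$, where $z$ is a function of $\xi,u,v,u'$ and $t$. The equation for $Y$ reads
$$g(z,j(u))=j(u)''-\xi j(u).$$
As in \eqref{Ypp}, its derivative in $u'$ shows that the Jacobian of $g$ in the first argument is invertible for generic $u'$. Its derivative in $t$ then shows that $z$ does not depend on $t$. Hence $(z,j(u))$ solves the reduced system.

The inverse transformation descends in the same way, so the reduced system has an ST. Apply Theorem \ref{main}. Scaling invariance forces $C_1=0$ and $c_1=0$ in \eqref{changes}, and the claim follows.
\end{pf}

\section{Conclusions}\label{S:concl}

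We have classified the systems \eqref{sys1} with a nonconstant potential that are integrable in the sense of \cite{YY}. The main results are these.
\begin{enumerate}
\item One Schlesinger transformation forces the system to be a JP-system \eqref{JP} subject to \eqref{cond}. Conversely, every such system has the transformation \eqref{ST}, whether or not its algebra is semisimple.
\item The systems of the form proposed in \cite{YY} correspond one-to-one to the unital Jordan algebras.
\item For a simple algebra there are exactly two families, of types $P_2$ and $P_4$. Each carries an arbitrary constant from the structure algebra.
\item Up to linear terms, the JS-systems are the only scaling-invariant systems \eqref{nls} with an explicit autotransformation.
\item For autonomous O.D.E.s, a Schlesinger transformation does not imply a Jordan structure.
\end{enumerate}

The theorem does not cover non-homogeneous maps $j$, nonscalar potentials or right-hand sides that contain first derivatives. By item 3, Jordan versions of the remaining Painlev\'e equations over simple algebras must be sought outside the class treated here. The classification in the autonomous case also remains open.

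\end{document}
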